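\documentclass[twoside]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cl}{\mathit{cl}}
\newcommand{\goal}{\mathit{goal}}
\newcommand{\nulls}{\mathit{nulls}}
\newcommand{\body}{\mathit{body}}
\newcommand{\head}{\mathit{head}}
\newcommand{\at}[1]{\underline{#1}}
\newcommand{\p}[1]{\mathit{#1}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\step}{\rightsquigarrow}
\newcommand{\EXP}{\textsc{exptime}}
\newcommand{\EEXP}{\textsc{2exptime}}

\title{\textbf{Few Nulls Suffice}:\\
\textbf{A Short Proof for Query Answering}\\
\textbf{under Weakly Guarded TGDs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cal\`\i, Gottlob and Kifer proved that conjunctive query answering and
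containment under \emph{weakly guarded sets of tuple-generating dependencies
(TGDs)} are \EXP-complete for bounded predicate arity and \EEXP-complete in
general. We give a short, self-contained proof of this theorem. The upper bounds
come from three inference rules that operate on instances with polynomially many
nulls and treat the query as one more TGD. Their completeness rests on a single
extension lemma. The proof decomposes neither the chase nor the query, and it
covers constants and multiple-atom heads without extra work. Both lower bounds
come from the same seven TGDs.
\end{abstract}

\section{Introduction}

This paper concerns the complexity of reasoning with \emph{tuple-generating
dependencies (TGDs)}, that is, Horn rules whose heads may assert the existence of
new values. The basic problem is to decide whether a database $D$ and a set
$\Sigma$ of TGDs entail a Boolean conjunctive query $Q$. The \emph{chase}
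approaches it by applying the TGDs to $D$, inventing \emph{nulls} for the new
values. The chase need not stop, and the problem is undecidable in general.

Cal\`\i, Gottlob and Kifer~\cite{CGK} introduced \emph{weakly guarded} sets of
TGDs, in which one atom of each rule body covers all the variables that can be
bound to nulls. Their main theorem, which concludes Section~5 of~\cite{CGK},
gives the exact complexity of query answering and containment for this class
(Figure~\ref{fig:results}). Its difficult part is the upper bound for arbitrary
conjunctive queries, in particular \EXP{} for bounded arity. They prove it by
arranging the chase as a forest, splitting the query by a \emph{squid
decomposition}, and running alternating algorithms that guess and verify
\emph{clouds} of atoms. Later approaches compute a finite representation of a
tree-shaped chase and match the query against it~\cite{RTBM}, or, for guarded
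TGDs, saturate the rules and then reduce to linear TGDs~\cite{GMP,AB}. Each of
these has one mechanism for deriving atoms and another for matching the query.
We show that a single mechanism does both.

In Section~\ref{sec:dec}, we give a calculus with three rules: identity, cut, and
a chase step. It may only mention instances with at most $(m+1)\ell$ nulls, where
$m$ is the number of query atoms and $\ell$ is the largest number of variables in
a rule head. We prove that it is nevertheless complete. If it fails to derive the
query, we build a countermodel from small \emph{bags} of facts, one at a time,
while maintaining that \emph{no $m$ bags together derive the query}. A new bag
cannot violate this condition, since it can be exchanged for the older bag that
produced it. This exchange is all the analysis of the query that we need.

In Section~\ref{sec:lower}, we prove the lower bounds with seven TGDs that read
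the behavior of an alternating Turing machine from tables. Listing the tables
gives \EXP-hardness, and describing them by circuits gives \EEXP-hardness.

In Section~\ref{sec:upper}, we obtain both upper bounds by counting the
inferences of the calculus, and we state the full result
(Theorem~\ref{thm:main}). Section~\ref{sec:concl} compares the proof with earlier
ones and gives the sources of its ingredients.

No result about the chase or about guarded logics is assumed. Beyond elementary
logic we use two classical facts of complexity theory, both only for the lower
bounds; they are stated in Section~\ref{sec:lower}.

\begin{figure}[tb]
\centering
\begin{tabular}{|l||c|c|}
\hline
\textbf{Predicate arity} & \textbf{Query answering} & \textbf{Query containment}\\
\hline\hline
bounded & \EXP & \EXP\\ \hline
unbounded & \EEXP & \EEXP\\ \hline
\end{tabular}
\caption{Completeness results for weakly guarded sets of TGDs. Hardness holds for
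a fixed atomic query and, in the first row, for a fixed set of TGDs.}
\label{fig:results}
\end{figure}

\section{Preliminaries}

\subsection{Instances and Queries}

The arguments of atoms are \emph{constants}, \emph{nulls} and \emph{variables},
taken from three disjoint infinite sets. A \emph{fact} is an atom without
variables. An \emph{instance} is a possibly infinite set of facts, and a
\emph{database} is a finite instance without nulls. We write $\nulls(I)$ for the
set of nulls in a fact or instance $I$, and we put
\[
I|_J=\{\at a\in I \mid \nulls(\at a)\subseteq\nulls(J)\}.
\]
In particular, $I|_J$ contains all null-free facts of $I$. A \emph{homomorphism}
from a set of atoms $A$ to an instance $M$ is a substitution $h$ for the
variables and nulls of $A$ such that $h(A)\subseteq M$. Substitutions leave all
constants unchanged.

A \emph{conjunctive query} has the form $q(X_1,\dots,X_r)\leftarrow\Phi$, where
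$\Phi$ is a finite nonempty set of null-free atoms in which all the $X_j$ occur.
Its answers on $M$ are the tuples $(h(X_1),\dots,h(X_r))$ for the homomorphisms
$h$ from $\Phi$ to $M$. If $r=0$, it is a \emph{Boolean} conjunctive query (BCQ).
We identify a BCQ with $\Phi$, and say that it \emph{holds} in $M$ if such an $h$
exists.

\subsection{Weakly Guarded TGDs}

A \emph{TGD} $\sigma$ is a rule
$\body(\sigma)\rightarrow\exists\mathbf Z\,\head(\sigma)$. Its body and head are
finite sets of null-free atoms, and its \emph{existential} variables $\mathbf Z$
are the head variables that are absent from the body. An instance $M$
\emph{satisfies} $\sigma$ if every homomorphism from the body to $M$ extends to
one that also maps the head to $M$. Sets of TGDs are always finite. A
\emph{position} $p[i]$ is the $i$-th argument place of the predicate $p$.

\begin{definition}[\cite{CGK}]
The \emph{affected} positions of a set $\Sigma$ of TGDs form the least set such
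that, for each $\sigma\in\Sigma$, all head positions of a variable are affected
whenever that variable is existential or occurs in $\body(\sigma)$ only at
affected positions. The set $\Sigma$ is \emph{weakly guarded} if every nonempty
rule body has an atom, its \emph{guard}, containing all the variables that occur
in that body only at affected positions.
\end{definition}

\subsection{Query Answering and Containment}

We write $D\cup\Sigma\models Q$ if the BCQ $Q$ holds in every instance, finite or
infinite, that contains $D$ and satisfies $\Sigma$. Since equality does not
occur, this is ordinary first-order entailment. We write
$Q_1\subseteq_\Sigma Q_2$ if, on every instance satisfying $\Sigma$, each answer
of $Q_1$ is an answer of $Q_2$. The following reduction is
standard~\cite{CM,JK}.

\begin{lemma}\label{lem:cont}
For $i=1,2$, let $Q_i$ be $q(X^i_1,\dots,X^i_r)\leftarrow\Phi_i$, and let
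$\Phi_i^+=\Phi_i\cup\{\p{ans}_j(X^i_j)\mid 1\le j\le r\}$, where the $\p{ans}_j$
are new unary predicates. Let $D$ result from $\Phi_1^+$ by replacing its
variables with distinct new constants. Then $Q_1\subseteq_\Sigma Q_2$ iff
$D\cup\Sigma\models\Phi_2^+$.
\end{lemma}

\begin{proof}
Suppose $Q_1\subseteq_\Sigma Q_2$. In any model of $D\cup\Sigma$, the constants
replacing $X^1_1,\dots,X^1_r$ form an answer of $Q_1$, hence of $Q_2$, so
$\Phi_2^+$ holds. Conversely, let $M$ satisfy $\Sigma$ and let $h$ map $\Phi_1$
to $M$. Interpret the constant replacing each variable $X$ as $h(X)$, and
interpret $\p{ans}_j$ as $\{h(X^1_j)\}$. This gives a first-order model of
$D\cup\Sigma$. If $\Phi_2^+$ holds in it, then $(h(X^1_1),\dots,h(X^1_r))$ is an
answer of $Q_2$ on $M$.
\end{proof}

\section{Weakly Guarded TGDs: A Calculus with Few Nulls}\label{sec:dec}

Fix a database $D$, a weakly guarded set $\Sigma$, and a BCQ $Q$ with $m\ge1$
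atoms. Let $\ell$ be the largest number of variables in a head of $\Sigma$, and
put
\[
k=(m+1)\ell,\qquad \Sigma_Q=\Sigma\cup\{Q\rightarrow\goal\},
\]
where $\goal$ is a new nullary predicate. The added TGD need not have a guard.

A fact is \emph{legal} if its predicate and constants occur in $D$ or $\Sigma_Q$
and its nulls occur only at affected positions of $\Sigma$. An instance is legal
if all its facts are. It is \emph{small} if it is legal and has at most $k$
nulls. Small instances are finite.

We write $I\step H$ (\emph{via} $\sigma$ and $h$) if $\sigma\in\Sigma_Q$, the
substitution $h$ maps $\body(\sigma)$ into $I$ and the existential variables of
$\sigma$ to distinct nulls outside $\nulls(I)$, and $H=h(\head(\sigma))$. Thus
passing from $I$ to $I\cup H$ is one step of the chase. Weak guardedness enters
the proof only through the next lemma.

\begin{lemma}\label{lem:guard}
Let $I$ be legal and let $I\step H$ via $\sigma\in\Sigma$ and $h$. Then $H$ is
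legal, and every null of $h(\body(\sigma))$ occurs in the image of the guard of
$\sigma$.
\end{lemma}

\begin{proof}
A body variable that is mapped to a null occurs in the body only at affected
positions, because $I$ is legal. Hence it occurs in the guard, and its head
positions are affected. The positions of the existential variables are affected
as well.
\end{proof}

\subsection{The Calculus}

\begin{definition}
A \emph{sequent} $I\vdash\at a$ consists of a small instance $I$ and a legal fact
$\at a$ with $\nulls(\at a)\subseteq\nulls(I)$. Sequents are derived by the
following rules, in which all premises and conclusions must be sequents.
\begin{itemize}
\item[] \textsc{Id.} If $\at a\in I$, infer $I\vdash\at a$.
\item[] \textsc{Cut.} From $J\vdash\at a$, and $I\vdash\at b$ for all
$\at b\in J$, infer $I\vdash\at a$.
\item[] \textsc{Step.} If $I\step H$, from $I\cup H\vdash\at a$ infer
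$I\vdash\at a$.
\end{itemize}
The \emph{closure} $\cl(I)$ of a small instance $I$ is the set of facts $\at a$
such that $I\vdash\at a$ is derivable.
\end{definition}

In terms of closures, the three rules say the following for small $I$.
\begin{itemize}
\item[(C1)] $I\subseteq\cl(I)$, and $\cl(I)$ is a small instance with the same
nulls as $I$.
\item[(C2)] If $J\subseteq\cl(I)$, then $\cl(J)\subseteq\cl(I)$.
\item[(C3)] If $I\step H$ and $I\cup H$ is small, then
$\cl(I\cup H)|_I\subseteq\cl(I)$.
\end{itemize}
By (C1) and (C2), $\cl$ is monotone and idempotent.

\begin{example}
Let $\Sigma$ consist of the TGD
$p(U,X,Y),\,s(U,V)\rightarrow\exists Z\,p(V,Y,Z)$, let
$Q=\{p(U,X,Y),\p{last}(U)\}$, and let
\[
D=\{p(c_0,d,d),\,s(c_0,c_1),\dots,s(c_{n-1},c_n),\,\p{last}(c_n)\}.
\]
The chase invents $n$ nulls $z_1,\dots,z_n$ before $Q$ holds. Put $z_{-1}=z_0=d$
and $D_i=D\cup\{p(c_i,z_{i-1},z_i)\}$. Then \textsc{Id} and \textsc{Step} give
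$D_n\vdash\goal$. From $D_{i+1}\vdash\goal$ we get $D_i\cup D_{i+1}\vdash\goal$
by \textsc{Id} and \textsc{Cut}, and then $D_i\vdash\goal$ by \textsc{Step}. We
reach $D\vdash\goal$ without ever holding more than three nulls.
\end{example}

\subsection{Soundness and Completeness}

The aim of this subsection is the following theorem.

\begin{theorem}\label{thm:calc}
$D\cup\Sigma\models Q$ iff $\goal\in\cl(D)$.
\end{theorem}

For the ``only if'' direction we build a countermodel, keeping the following
invariant.

\begin{definition}
A finite nonempty family $\B$ of small instances, called \emph{bags}, with union
$M$ is \emph{good} if:
\begin{itemize}
\item[(G1)] every bag $P$ has at most $\ell$ nulls and satisfies $\cl(P)=P$;
\item[(G2)] $M|_P=P$ for every bag $P$;
\item[(G3)] $\goal\notin\cl(P_1\cup\dots\cup P_m)$ for all bags $P_1,\dots,P_m$,
not necessarily distinct.
\end{itemize}
\end{definition}

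\begin{lemma}[Extension Lemma]\label{lem:ext}
Let $\B$ be a good family with union $M$, and let $M\step H$ via
$\sigma\in\Sigma$ and $h$. Then there is a bag $P'\supseteq H$ such that
$\B\cup\{P'\}$ is good.
\end{lemma}

\begin{proof}
Choose a bag $P\in\B$ that contains the image of the guard of $\sigma$ (any bag,
if the body is empty). By Lemma~\ref{lem:guard} and (G2),
$h(\body(\sigma))\subseteq M|_P=P$. Consequently,
\begin{gather}
V\step H\quad\text{whenever } P\subseteq V\subseteq M,\label{eq:step}\\
\nulls(H)\cap\nulls(M)\subseteq\nulls(P).\label{eq:shared}
\end{gather}
The instance $P\cup H$ is legal and has at most $2\ell\le k$ nulls, so we may
define
\[
E=\cl(P\cup H),\qquad P'=E|_H .
\]
Then $H\subseteq P'$ and $\nulls(P')=\nulls(H)$. We check the three conditions.

\smallskip
(G1). The bag $P'$ has at most $\ell$ nulls. Its closure is contained in $E$ by
(C2) and has only nulls of $H$ by (C1). Hence $\cl(P')=P'$.

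\smallskip
(G2). It suffices to show $P'|_M\subseteq M$ and $M|_{P'}\subseteq P'$. The first
inclusion preserves (G2) for the old bags, and the second gives it for $P'$.
By~\eqref{eq:shared}, every fact of $P'|_M$ or $M|_{P'}$ has all its nulls in
$P$. Using \eqref{eq:step} and (C3) on the left, and (G2) for $\B$ on the right,
we get
\[
P'|_M\subseteq E|_P\subseteq\cl(P)=P\subseteq M,
\qquad
M|_{P'}\subseteq M|_P=P\subseteq E .
\]
The right-hand chain yields $M|_{P'}\subseteq E|_H=P'$.

\smallskip
(G3). Let $U$ be a union of $m$ bags, at least one of which is $P'$. Let $V$ be
the same union with every occurrence of $P'$ replaced by $P$. Then $V\step H$
by~\eqref{eq:step}, and $V\cup H$ is small, having at most $m\ell+\ell=k$ nulls.
By monotonicity $P'\subseteq E\subseteq\cl(V\cup H)$, and therefore
$U\subseteq\cl(V\cup H)$. If $\goal\in\cl(U)$, then $\goal\in\cl(V\cup H)$ by
(C2), and $\goal\in\cl(V)$ by (C3). This contradicts (G3) for $\B$.
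\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:calc}]
\textsc{Soundness.} Suppose that $M\supseteq D$ satisfies $\Sigma$ and that $Q$
does not hold in $M$. We may assume $\goal\notin M$. The instance $M$ satisfies
$Q\rightarrow\goal$ vacuously, so it satisfies $\Sigma_Q$. We show by induction on
derivations that if $I\vdash\at a$ is derivable, then every homomorphism $g$ from
$I$ to $M$ has $g(\at a)\in M$. For \textsc{Id} this is trivial. For
\textsc{Cut}, the induction hypothesis gives first $g(J)\subseteq M$ and then
$g(\at a)\in M$. For \textsc{Step} via $\sigma$ and $h$, the map $g\circ h$ sends
$\body(\sigma)$ into $M$. As $M$ satisfies $\sigma$ and the new nulls of $H$ are
distinct and outside $I$, we can extend $g$ to a homomorphism from $I\cup H$ to
$M$, to which the induction hypothesis applies. Taking $I=D$, we conclude that
$\goal\notin\cl(D)$.

\smallskip
\textsc{Completeness.} Suppose $\goal\notin\cl(D)$. Then $\B_0=\{\cl(D)\}$ is
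good. Given a good family $\B_i$ with union $M_i$, list the finitely many pairs
$(\sigma,h)$ where $\sigma\in\Sigma$ and $h$ is a homomorphism from
$\body(\sigma)$ to $M_i$. Apply Lemma~\ref{lem:ext} to each pair in turn, sending
the existential variables to distinct nulls not used so far. Call the resulting
good family $\B_{i+1}$.

The instance $M=\bigcup_i M_i$ contains $D$. It satisfies $\Sigma$, since every
image of a rule body in $M$ lies in some $M_i$. If $Q$ held in $M$, its $m$ atoms
would be mapped into a union $U$ of $m$ bags of some $\B_i$. Then
$U\step\{\goal\}$, so $\goal\in\cl(U)$ by (C1) and (C3), contrary to (G3). Hence
$D\cup\Sigma\not\models Q$.
\end{proof}

\section{Complexity: Lower Bounds}\label{sec:lower}

We use one-tape alternating Turing machines in the following form. A machine has
a set of final states and a set of \emph{instructions}
\[
(s,a)\mapsto\big((s_1,a_1,d_1),(s_2,a_2,d_2)\big),\qquad d_1,d_2\in\{-1,0,1\}.
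\]
Such an instruction applies to a configuration in state $s$ that scans $a$, and
it produces two successors. In the $j$-th successor, $a_j$ has been written, the
head has moved by $d_j$, and the state is $s_j$. The \emph{accepting}
configurations form the least set that contains the configurations in a final
state, as well as every configuration to which some instruction applies with both
successors accepting. Thus a universal branching is one instruction, and an
existential choice is a set of instructions with equal halves. We rely on two
classical facts.
\begin{itemize}
\item[(F1)] Every language in \EXP{} (resp.\ \EEXP) is accepted by such a machine
in space $p(n)$ (resp.\ $2^{p(n)}$), for some polynomial $p$~\cite{CKS}.
\item[(F2)] For each polynomial-time predicate $R(u,x)$, one can compute from $u$
and $j\ge1$, in time polynomial in $|u|+j$, a circuit of \textsc{nand} gates that
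accepts exactly those $x\in\{0,1\}^j$ for which $R(u,x)$ holds~\cite{Lad}.
\end{itemize}

\begin{theorem}\label{thm:lower}
Deciding $D\cup\Sigma\models Q$ for weakly guarded $\Sigma$ is \EXP-hard for a
fixed $\Sigma$ of arity~$4$, and \EEXP-hard in general. In both cases $Q$ is a
fixed nullary atom, and the TGDs are constant-free with single-atom heads.
\end{theorem}

\begin{proof}
Fix a machine as in (F1) and an input $u$, and number the available tape cells.
A \emph{feature} is a pair $\langle s,i\rangle$ (``the state is $s$ and the head
is on cell $i$'') or $\langle i,a\rangle$ (``cell $i$ holds $a$''). We identify a
configuration with its set of features. A \emph{move} $t$ is an instruction,
written as above, together with a cell $i$ such that $i+d_1$ and $i+d_2$ are also
cells.

\smallskip
\textsc{The tables.} The table $\p{init}$ lists the features of the initial
configuration $c_0$, and $\p{final}$ lists the features $\langle s,i\rangle$ with
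$s$ final. For each move $t$ and $j=1,2$, three further tables contain
\begin{gather*}
\p{pre}(t,\langle s,i\rangle,\langle i,a\rangle),\qquad
\p{upd}_j(t,\langle s,i\rangle,\langle s_j,i+d_j\rangle),\qquad
\p{upd}_j(t,\langle i,a\rangle,\langle i,a_j\rangle),\\
\p{upd}_j(t,\langle i',b\rangle,\langle i',b\rangle)
\quad\text{for all cells $i'\ne i$ and all symbols $b$.}
\end{gather*}
So $t$ applies to a configuration $c$ iff $\p{pre}(t,f,g)$ for some $f,g\in c$.
In that case the $j$-th successor is
$\{g\mid \p{upd}_j(t,f,g)\text{ for some }f\in c\}$.

\smallskip
\textsc{The TGDs.} Let $Q=\{\p{yes}\}$, and let $\Sigma$ consist of
\[
\begin{array}{lrcl}
\rho_1\colon& \p{start}(X),\ \p{init}(F)&\rightarrow&\p{has}(F,X)\\
\rho_2\colon& \p{has}(F,X),\ \p{has}(G,X),\ \p{pre}(T,F,G)&\rightarrow&
  \exists Y\exists Z\ \p{next}(T,X,Y,Z)\\
\rho_3\colon& \p{next}(T,X,Y,Z),\ \p{has}(F,X),\ \p{upd}_1(T,F,G)&\rightarrow&
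  \p{has}(G,Y)\\
\rho_4\colon& \p{next}(T,X,Y,Z),\ \p{has}(F,X),\ \p{upd}_2(T,F,G)&\rightarrow&
  \p{has}(G,Z)\\
\rho_5\colon& \p{has}(F,X),\ \p{final}(F)&\rightarrow&\p{acc}(X)\\
\rho_6\colon& \p{next}(T,X,Y,Z),\ \p{acc}(Y),\ \p{acc}(Z)&\rightarrow&\p{acc}(X)\\
\rho_7\colon& \p{start}(X),\ \p{acc}(X)&\rightarrow&\p{yes}.
\end{array}
\]
No table position is affected, and every body variable occurs in the first atom
or in a table atom. Hence $\Sigma$ is weakly guarded. Let $D$ consist of the
tables, with features and moves as constants, and the fact $\p{start}(\kappa)$.

\smallskip
\textsc{Correctness.} Consider any model of $D\cup\Sigma$. If $c$ is accepting
and an element $x$ satisfies $\p{has}(f,x)$ for all $f\in c$, then $\p{acc}(x)$
holds. This follows by induction on the definition of acceptance, using $\rho_5$
for final states and $\rho_2,\rho_3,\rho_4,\rho_6$ for instructions. So if $c_0$
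is accepting, $\rho_1$ and $\rho_7$ give $\p{yes}$.

If $c_0$ is not accepting, extend $D$ by one element for each configuration, with
$\kappa$ standing for $c_0$. Add $\p{has}(f,c)$ for all $f\in c$, add
$\p{next}(t,c,c_1,c_2)$ whenever $t$ applies to $c$ with successors $c_1,c_2$,
and add $\p{acc}(c)$ for all accepting $c$. This instance satisfies all seven
TGDs and omits $\p{yes}$. Thus $D\cup\Sigma\models Q$ iff the machine accepts
$u$. With polynomially many cells, $D$ can be computed in polynomial time, which
proves \EXP-hardness.

\smallskip
\textsc{Unbounded arity.} With $2^{p(|u|)}$ cells, encode features and moves as
bit strings of a common polynomial length $r$, writing cells in binary. In
$\rho_1,\dots,\rho_7$, replace each of $F,G,T$ by $r$ variables. The database now
consists of $\p{start}(\kappa)$, $\p{bit}(0)$, $\p{bit}(1)$, $\p{one}(1)$, and
the four facts $\p{nand}(x,y,z)$ of the truth table of \textsc{nand}.

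Given $u$, membership in each of the five tables is decidable in polynomial time.
For a table $e$, take a circuit for it as in (F2), with inputs $X_1,\dots,X_j$.
Name each gate by a variable, and let $O$ be the output. Let $\Gamma$ contain
$\p{nand}(U,V,W)$ for each gate $W$ with inputs $U,V$, and add the TGD
\[
\p{bit}(X_1),\dots,\p{bit}(X_j),\ \Gamma,\ \p{one}(O)\ \rightarrow\
e(X_1,\dots,X_j).
\]
From the database, these five TGDs derive exactly the tables. Therefore every
model contains the tables, and the countermodel above satisfies the new TGDs, so
both directions of the correctness argument still apply. The predicates in the
new bodies occur in no head. Hence the new TGDs have no variable to be guarded,
the table positions remain unaffected, and the whole set is weakly guarded. It
can be computed in polynomial time, which proves \EEXP-hardness.
\end{proof}

\section{Complexity: Upper Bounds}\label{sec:upper}

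We return to the setting of Section~\ref{sec:dec}. Fix a set $N$ of $k$ nulls.

\begin{lemma}\label{lem:pool}
A derivable sequent whose nulls lie in $N$ has a derivation that uses only nulls
of $N$.
\end{lemma}

\begin{proof}
We use induction on the height of a derivation, noting that a permutation of the
nulls maps derivations to derivations of the same height. The rule \textsc{Id}
has no premises, and the premises of \textsc{Cut} use only nulls of its
conclusion. In \textsc{Step}, the premise $I\cup H\vdash\at a$ has at most $k$
nulls, so some permutation fixes the nulls of $I$ and moves the others into $N$.
Applying it leaves the conclusion unchanged, and the induction hypothesis then
applies to the premise.
\end{proof}

\begin{theorem}\label{thm:upper}
For weakly guarded $\Sigma$, one can decide $D\cup\Sigma\models Q$ in time
$2^{n^{O(w)}}$, where $n$ is the size of the input and $w\ge1$ bounds the
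predicate arities.
\end{theorem}

\begin{proof}
There are $O(n)$ predicates and constants, and $k=O(n^2)$. So the number $A$ of
legal facts with nulls in $N$ is at most $n^{O(w)}$, and there are at most
$A\cdot2^A$ sequents over $N$. An inference over $N$ is specified by its rule,
one fact, and at most two instances ($I$, and $J$ or $H$). There are thus
$2^{O(A)}$ candidate inferences. The condition $I\step H$ can be tested by trying
all $n^{O(n)}$ assignments to the variables of each TGD.

Go through the inferences repeatedly, marking the conclusion of each one whose
premises are all marked, until nothing changes. This needs at most $A\cdot2^A+1$
passes, and hence time $2^{O(A)}\cdot n^{O(n)}\le 2^{n^{O(w)}}$. By
Lemma~\ref{lem:pool} and Theorem~\ref{thm:calc}, the sequent $D\vdash\goal$ gets
marked iff $D\cup\Sigma\models Q$.
\end{proof}

Putting the bounds together gives the theorem of Cal\`\i, Gottlob and Kifer.

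\begin{theorem}\label{thm:main}
Given a database $D$, a weakly guarded set $\Sigma$ of TGDs, and a BCQ $Q$,
deciding whether $D\cup\Sigma\models Q$ is \EEXP-complete. If the predicate
arities are bounded by a constant $w\ge4$, it is \EXP-complete, and it remains so
for a fixed $\Sigma$ and an atomic $Q$. The same holds for containment of
conjunctive queries under weakly guarded sets of TGDs. The upper bounds allow
constants and multiple-atom heads, and the \EXP{} upper bound holds for every
constant $w$.
\end{theorem}

\begin{proof}
The bound of Theorem~\ref{thm:upper} is exponential for constant $w$. It is
doubly exponential in general, because we may take $w\le n$. Hardness is
Theorem~\ref{thm:lower}.

Lemma~\ref{lem:cont} reduces containment to query answering while keeping
$\Sigma$ and adding only unary predicates, so the upper bounds carry over. For
hardness, take $D$, $\Sigma$, $Q$ from Theorem~\ref{thm:lower}, and turn $D$ into
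a BCQ $Q_D$ by replacing its constants with distinct variables. Since $\Sigma$
and $Q$ are constant-free, Lemma~\ref{lem:cont} gives $Q_D\subseteq_\Sigma Q$ iff
$D\cup\Sigma\models Q$.
\end{proof}

\section{Conclusions and Related Work}\label{sec:concl}

We have shown that a query entailed under a weakly guarded set of TGDs has a
derivation that never holds more than $(m+1)\ell$ nulls at once. The optimal
upper bounds then follow by counting. We have not treated the other results
of~\cite{CGK}, such as those specific to guarded TGDs or to equality-generating
dependencies.

The proof in~\cite{CGK} goes through guarded chase forests, a relative notion of
acyclicity, the Squid Lemma, a theorem that clouds determine subtrees, and two
alternating procedures. A further argument extends it to multiple-atom heads.
Lemma~\ref{lem:ext} takes the place of all of this. The same paper sketches a
shorter proof through satisfiability of the guarded fragment~\cite{Gra}, but that
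proof still uses the Squid Lemma and does not give the \EXP{} bound. Our bags are
essentially the clouds of~\cite{CGK}. Our lower bounds keep that paper's idea of
representing configurations by nulls and cells by constants or bit vectors; the
tables and circuits only shorten the encoding.

Rudolph, Thomazo, Baget and Mugnier~\cite{RTBM} handle the larger class of greedy
bounded-treewidth sets. They also grow a model bag by bag, but their algorithm
represents the resulting tree and evaluates the query on that representation.
The \emph{linearization} method of Gottlob, Manna and Pieris~\cite{GMP} turns
guarded TGDs into linear ones. Its recent self-contained treatment by Amarilli
and Benedikt~\cite{AB}, which proves finer bounds, combines a saturation
procedure, two special forms of the chase, the translation itself, and an
algorithm for linear TGDs. The exchange argument for (G3) is the counterpart of a
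familiar property of linear TGDs, which goes back to the study of inclusion
dependencies~\cite{JK}: replacing an atom by the one that produced it does not
increase the number of atoms. We apply this idea directly to bags, so no
translation is needed.

The closest relatives of our calculus are the \emph{saturation} procedures that
rewrite guarded TGDs into Datalog~\cite{Mar,GRS,Kap,BBGKM}. In particular,
\textsc{Cut} and \textsc{Step} correspond to the two rules of Kappelmann's simple
saturation~\cite{Kap}. That procedure is for quantifier-free queries, and its
completeness is proved by normalizing the chase into a one-pass form. Gluing
pieces that agree on their overlap, as in (G2), is a standard device for guarded
logics~\cite{Gra}; B\'ar\'any, Benedikt and ten Cate~\cite{BBC} use arguments of
this kind to obtain Datalog rewritings. Chase steps are read as sequent rules
in~\cite{LO}, and backward proofs of bounded width are used for warded TGDs
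in~\cite{BGPS}. What we add is the observation that, with room for $(m+1)\ell$
nulls, the saturation rules already decide arbitrary conjunctive queries, together
with the invariant (G1)--(G3), which proves this in one lemma.

\end{document}
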